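# A packing proof of the multiple tiling theorem for rational self-affine tiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi, Steiner and Thuswaldner proved that the lattice translates of every rational self-affine tile form a multiple tiling. Their proof computes the character group of the representation space and then applies the ergodic theorem. We replace both steps by one volume comparison. It shows that the covering function is almost everywhere at most its own mean, and hence almost everywhere constant. The proof covers all expanding rational matrices and both standard and nonstandard digit sets. The other theorems of their paper follow as short corollaries.

## 1. The theorem

We recall the setting of [RST]. Let $A\in\mathbb Q^{n\times n}$ be expanding, meaning that all its eigenvalues have modulus greater than $1$. Put $B=A^{-1}$ and

$$L=\mathbb Z^n[A]=\sum_{j\ge0}A^j\mathbb Z^n,\qquad R=\mathbb Z^n[B]=\sum_{j\ge0}B^j\mathbb Z^n,\qquad M=L+R=\bigcup_{k\in\mathbb Z}B^kR .$$

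Fix an integer $q\ge1$ such that $qA$ and $qB$ are integer matrices. Then $q\mathbb Z^n\subset A\mathbb Z^n\cap B\mathbb Z^n$. Since $L=\mathbb Z^n+AL$ and $R=\mathbb Z^n+BR$, the groups $L/AL$ and $R/BR$ are quotients of $\mathbb Z^n/q\mathbb Z^n$. Their orders $a$ and $b$ are therefore finite.

The space $Y=\mathbb Z^n((B))$ is the Hausdorff completion of $M$ for the topology in which the subgroups $B^kR$ are the basic neighbourhoods of $0$. Thus

$$Y=\varprojlim_k M/B^kR,\qquad\text{with open subgroup}\qquad O=\mathbb Z^n[[B]]=\varprojlim_{k\ge0} R/B^kR .$$

For $b\ge2$ this is the completion for the $B$-adic distance of [RST], and for $b=1$ it is trivial. The group $O$ is compact, because $R/B^kR$ has order $b^k$. Let $\iota:M\to Y$ be the natural map, which need not be injective.

The *representation space* is the locally compact abelian group

$$\mathbb K=\mathbb R^n\times Y .$$

Its Haar measure $\mu$ is normalized by $\mu([0,1]^n\times O)=1$. Since $A$ permutes the subgroups $B^kR$, it acts on $Y$, and hence on $\mathbb K$, as a topological automorphism. The map $\varphi(z)=(z,\iota z)$ is injective and commutes with $A$. So

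$$\Lambda=\varphi(L)$$

is a countable subgroup of $\mathbb K$, and $A\Lambda$ is a subgroup of index $a$ in $\Lambda$.

A *digit set* is any set $D\subset L$ with $\#D=a$. We identify it with $\varphi(D)\subset\Lambda$. It is *standard* if it is a set of representatives for $\Lambda/A\Lambda$; we do not assume this. Let $F\subset\mathbb K$ be the nonempty compact set with

$$AF=\bigcup_{d\in D}(F+d). \tag{1}$$

This set exists and is unique by [H], but we use only that it is nonempty, compact and satisfies (1). It is a *rational self-affine tile* if $\mu(F)>0$. The sets $F+\lambda$, $\lambda\in\Lambda$, are distinct, as one sees by projecting to $\mathbb R^n$.

**Theorem.** *The group $\Gamma=L\cap R$ is a lattice in $\mathbb R^n$; let $v$ be its covolume. Almost every point of $\mathbb K$ lies in exactly $\mu(F)/v$ of the sets $F+\lambda$, $\lambda\in\Lambda$. In particular, if $F$ is a rational self-affine tile, then $\mu(F)/v$ is a positive integer and $F+\varphi(\mathbb Z^n[A])$ is a multiple tiling of $\mathbb K$.*

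This is the multiple tiling theorem [RST, Theorem 4.16], with the multiplicity made explicit.

## 2. Previous proofs, and what is new

**The general case.** To my knowledge, the only previous proof in full generality is that of Rossi, Steiner and Thuswaldner [RST]. It has five parts.

1. The Frobenius normal form gives $\mu(AE)=a\mu(E)$ (Proposition 2.2 and Lemma 2.7).
2. The groups $\Lambda$ and $\Gamma$ are shown to be lattices (4.2–4.4).
3. The Pontryagin dual of $\mathbb K$ is computed explicitly (4.5–4.13). The case $b=1$ is handled separately, by reduction to [LW1].
4. This description is used to prove that $A$ acts ergodically on $\mathbb K/\Lambda$ (4.14–4.15).
5. A transfer identity for the covering function and the ergodic theorem finish the proof (4.16).

**Special cases.** For integer matrices the theorem is in Lagarias and Wang [LW1, Theorem 1.1], whose ergodic argument [RST] follows. Steiner and Thuswaldner [ST, Theorem 1] treated standard digit sets for an algebraic base, which corresponds to an irreducible characteristic polynomial. In that case they also proved a deeper one-fold lattice tiling theorem, which is not our subject.

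Other approaches are known for integer matrices.

- A standard argument from wavelet theory starts from $\widehat{1_F}(A^{T}\xi)=\widehat{1_F}(\xi)$ for $\xi\in\mathbb Z^n$. It then uses the Riemann–Lebesgue lemma and the uniqueness theorem for Fourier series. Transferring it to $\mathbb K$ requires harmonic analysis on $\mathbb K/\Lambda$, in addition to the lemma of Section 3.
- Bondarenko and Kravchenko [BK] use sofic shifts and limit spaces of self-similar groups. Their result includes standard digit sets.
- An and He [AH, Section 3] show by a density count that almost all integer fibres of $F$ have the same size. Their input is the existence of a one-fold tiling [LW2, Theorem 1.2]. That result rests on a Lebesgue density argument showing that $F$ has interior points.

**What is new.** The contribution is the proof in Section 4, which replaces parts 3–5 by a single packing inequality. It uses no characters, ergodic theory or density points. It needs no previously constructed tiling by $F$ and no information about the interior or boundary of $F$. To my knowledge it is new even for integer matrices. We also replace part 1 by a comparison of two fundamental domains, and we need no case distinction on $b$.

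Some ingredients are old. The descent in part (a) of the lemma below is the idea of [RST, Lemmas 4.2 and 4.4], and we prove it in full. Step 1 of Section 4 is the usual proof that subtiles do not overlap. Counting lattice points by attaching a cell to each goes back to Gauss. In [LW2] and [RST, Theorem 3.2], small balls are packed around digit expansions to show that $\mu(F)>0$. The new observation is that packing whole fundamental domains, around all points of a coset of $\Lambda$ in $A^kF$, gives a *sharp* bound, and that this bound already forces the multiple tiling.

Sections 3 and 4 contain the complete proof. Beyond elementary algebra and integration, they use only the uniqueness and outer regularity of Haar measure.

## 3. A fundamental domain

By construction, $B^kO$ is the kernel of the projection $Y\to M/B^kR$. Taking $k=0$ and using $M=L+R$, we get

$$\iota^{-1}(O)=R,\qquad Y=\iota(L)+O. \tag{2}$$

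The open subgroups $B^kO$, $k\in\mathbb Z$, are nested, cover $Y$, and form a neighbourhood basis of $0$. Every compact subset of $Y$ therefore lies in one of them. Also $B^k\to0$ as real matrices, since $A$ is expanding. Hence

$$B^k\to0\ \text{ uniformly on compact subsets of }\mathbb K\quad(k\to\infty). \tag{3}$$

**Lemma.**

(a) *$\Gamma=L\cap R$ is a full-rank lattice in $\mathbb R^n$.*

(b) *Let $P\ni0$ be a half-open fundamental parallelepiped of $\Gamma$, and put $Q=P\times O$. Then $\overline Q$ is compact, $\mu(Q)=v$, and the sets $Q+\lambda$, $\lambda\in\Lambda$, partition $\mathbb K$.*

(c) *$\mu(AE)=a\,\mu(E)$ for every Borel set $E\subset\mathbb K$.*

*Proof.* (a) The subgroup $\mathbb Z^n\cap BR$ of $\mathbb Z^n$ is finitely generated, so it lies in $B\mathbb Z^n+\dots+B^r\mathbb Z^n$ for some $r\ge1$. Put $L_k=\mathbb Z^n+\dots+A^k\mathbb Z^n$. Suppose that $z=\sum_{j=0}^kA^jz_j$ lies in $R$, where $z_j\in\mathbb Z^n$ and $k\ge r$. Then

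$$z_k=B^kz-\sum_{j<k}B^{k-j}z_j\in\mathbb Z^n\cap BR .$$

So $A^kz_k\in A^{k-1}\mathbb Z^n+\dots+A^{k-r}\mathbb Z^n$, and therefore $z\in L_{k-1}$. Descending on $k$ gives $\mathbb Z^n\subset\Gamma\subset L_{r-1}\subset q^{-(r-1)}\mathbb Z^n$.

(b) The first two assertions are immediate. Let $(u,y)\in\mathbb K$. By (2), the set of $z\in L$ with $y-\iota z\in O$ is nonempty and is a coset of $L\cap R=\Gamma$. Exactly one $z$ in this coset satisfies $u-z\in P$.

(c) The measure $E\mapsto\mu(AE)$ is a Haar measure, so it equals $c\mu$ for a constant $c$. Let $T$ be a set of representatives for $\Lambda/A\Lambda$, and put $Q'=Q+T$. Both $AQ$ and $Q'$ are fundamental domains for $A\Lambda$. Hence

$$cv=\mu(AQ)=\sum_{\lambda\in A\Lambda}\mu\big(AQ\cap(Q'+\lambda)\big)=\sum_{\lambda\in A\Lambda}\mu\big((AQ-\lambda)\cap Q'\big)=\mu(Q')=av .\qquad\square$$

## 4. Proof of the theorem

The number of sets $F+\lambda$ containing $x$ is the $\Lambda$-periodic Borel function

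$$N(x)=\sum_{\lambda\in\Lambda}1_F(x+\lambda).$$

**Step 1: count the points of a coset in $A^kF$.** For a word $w=(d_0,\dots,d_{k-1})\in D^k$, put $[w]=d_0+Ad_1+\dots+A^{k-1}d_{k-1}\in\Lambda$. Iterating (1) gives $A^kF=\bigcup_w(F+[w])$, so

$$1_{A^kF}\le\sum_{w\in D^k}1_{F+[w]}. \tag{4}$$

By part (c) of the lemma, both sides have the same finite integral $a^k\mu(F)$. So equality holds almost everywhere. Since $\Lambda$ is countable, for almost every $x$ equality holds at all points of $x+\Lambda$ and for all $k$. For such $x$, summing over $x+\Lambda$ gives

$$\#\big(A^kF\cap(x+\Lambda)\big)=\sum_{w\in D^k}N(x-[w])=a^kN(x). \tag{5}$$

**Step 2: bound the count by a volume.** Let $C\subset\mathbb K$ be compact and let $x\in\mathbb K$. The sets $y+Q$ with $y\in C\cap(x+\Lambda)$ are disjoint and lie in $C+\overline Q$. Hence

$$v\cdot\#\big(C\cap(x+\Lambda)\big)\le\mu(C+\overline Q). \tag{6}$$

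Take $C=A^kF$ and divide by $a^k$. By part (c) of the lemma,

$$v\,a^{-k}\,\#\big(A^kF\cap(x+\Lambda)\big)\le\mu(F+B^k\overline Q)\ \xrightarrow[k\to\infty]{}\ \mu(F). \tag{7}$$

To justify the limit, note that $F+B^k\overline Q$ contains $F$. By (3) and the compactness of $F$, it lies in any given open neighbourhood of $F$ once $k$ is large. Outer regularity of $\mu$ gives the limit.

Together, (5) and (7) show that

$$N(x)\le\mu(F)/v\qquad\text{for almost every }x .$$

**Step 3: compare with the mean.** The mean of $N$ over $Q$ is

$$\frac1v\int_QN\,d\mu=\frac1v\sum_{\lambda\in\Lambda}\mu\big(F\cap(Q+\lambda)\big)=\frac{\mu(F)}v .$$

A function that is almost everywhere at most its mean equals its mean almost everywhere. So $N=\mu(F)/v$ almost everywhere on $Q$, and by periodicity almost everywhere on $\mathbb K$. Since $N$ is a counting function, this constant is an integer. It is positive when $\mu(F)>0$. $\blacksquare$

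For an integer matrix we have $\mathbb K=\mathbb R^n$, $\Lambda=\mathbb Z^n$ and $Q=[0,1)^n$, so this section alone proves the classical case.

## 5. The other theorems of [RST]

Nothing in this section is needed for the theorem. Put

$$D_k=\{[w]:w\in D^k\},\qquad D_\infty=\bigcup_{k\ge1}D_k,\qquad \Delta=\bigcup_{k\ge1}(D_k-D_k).$$

By (6), every compact set contains only finitely many points of $\Lambda$. So the family $\{F+\lambda\}_{\lambda\in\Lambda}$ is locally finite. Moreover, the group $\Lambda$ is discrete, and hence uniformly discrete for the translation-invariant metric of [RST].

**Corollary 1** ([RST, Theorem 3.2 and Corollary 3.3]). *The set $D_\infty$ is always uniformly discrete. We have $\mu(F)>0$ if and only if $\#D_k=a^k$ for all $k\ge1$. This condition holds for every standard digit set.*

*Proof.* The first assertion holds because $D_\infty\subset\Lambda$.

If $\mu(F)>0$, then $a^k\mu(F)=\mu(F+D_k)\le\#D_k\cdot\mu(F)$ forces $\#D_k=a^k$. Conversely, suppose that $\#D_k=a^k$ for all $k$, and pick $x\in F$. Then $x+D_k\subset A^kF\cap(x+\Lambda)$. Since (7) holds for every $x$, it gives $\mu(F)\ge v$.

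If $D$ is standard, then $[w]$ determines $d_0$ by reduction modulo $A\Lambda$, then $d_1$, and so on. Hence $\#D_k=a^k$. $\square$

The next statement is proved in [RST] with density points, a covering argument and Baire's theorem. Here it follows directly from the multiple tiling.

**Corollary 2** ([RST, Theorem 3.4]). *The following are equivalent:*

(i) *$\mu(F)>0$;*

(ii) *$F$ has nonempty interior;*

(iii) *$F$ is the closure of its interior and $\mu(\partial F)=0$.*

*Proof.* Only (i)$\Rightarrow$(iii) needs proof. Put $m=\mu(F)/v$ and let $x\in\partial F$. By local finiteness, $x$ has an open neighbourhood $U$ that meets only those closed sets $F+\lambda$ that contain $x$. One of these is $F$, so $N\le N(x)-1$ on $U\setminus F$. This set is open and nonempty, so by the theorem it contains a point where $N=m$. Hence $N(x)\ge m+1$.

Thus $\partial F$ lies in the null set $\{N\ne m\}$. Since $\mu(F)>0$, the interior of $F$ is nonempty.

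Finally, each $x\in F$ lies, for every $k$, in a piece $B^k(F+e)\subset F$ with $e\in D_k$. This piece has interior points and lies in $x+B^k(F-F)$. By (3), $x$ is a limit of interior points of $F$. $\square$

A *tiling* is a covering whose members have pairwise null intersections. A tiling is *self-replicating* for $A^k$ if $A^k$ maps each tile onto a finite union of tiles. It is *atomic* if exactly one tile contains $0$. For completeness we include the standard inflation argument, as in [LW2, Theorem 1.2].

**Corollary 3** ([RST, Theorem 3.6]). *Suppose that $F$ has nonempty interior. There is a set $S\subset\Delta$ such that $\{F+s\}_{s\in S}$ tiles $\mathbb K$, and a translate of this tiling is atomic and self-replicating for some $A^k$. If $\Delta$ is a group, then $\{F+s\}_{s\in\Delta}$ is a tiling.*

*Proof.* Equality almost everywhere in (4) shows that

$$\mu\big((F+d)\cap(F+d')\big)=0\qquad\text{for distinct }d,d'\in D_l,\ l\ge1. \tag{8}$$

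Taking a small piece that contains an interior point of $F$, we find $k\ge1$ and $e\in D_k$ such that $g(x)=B^k(x+e)$ maps $F$ into its interior. By (3), the nested compact sets $g^j(F)$ intersect in a single point $p$. Then $g(p)=p$, so $p\in\operatorname{int}F$ and $A^kp=p+e$.

Put $G=F-p$ and $W=D_k-e$. Then $0\in\operatorname{int}G$, $0\in W$ and $A^kG=G+W$. The sets

$$S_j=W+A^kW+\dots+A^{(j-1)k}W$$

increase with $j$ and satisfy $A^{jk}G=G+S_j$. Also $S_j=D_{jk}-e_j$, where $e_j=\sum_{i=0}^{j-1}A^{ik}e\in D_{jk}$. Hence $S=\bigcup_jS_j$ is contained in $\Delta$.

The sets $G+s$, $s\in S$, have pairwise null intersections by (8). Their union is $\bigcup_jA^{jk}G$, which is $\mathbb K$ by (3). So they form a tiling, and so do the sets $F+s$.

The tiling by the sets $G+s$ is self-replicating, because $A^k(G+s)=G+W+A^ks$ and $W+A^ks\subset S$. It is also atomic. Indeed, if $0\in G+s$, then $\operatorname{int}(G+s)$ meets $\operatorname{int}G$ by Corollary 2, and this forces $s=0$.

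Finally, let $\Delta$ be a group. The sets $F+s$, $s\in\Delta$, cover $\mathbb K$ because $S\subset\Delta$. For distinct $s,s'\in\Delta$ we have $s-s'=d-d'$ with distinct $d,d'$ in some $D_l$. So $(F+s)\cap(F+s')$ is null by (8). $\square$
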